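\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat{\beta}_{G}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ent}{ent}

\begin{document}


\title{The complete spectrum of limiting modular symbols and its decay at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the Hausdorff and packing dimension of every level set of Manin--Marcolli's limiting modular symbol, for all modular subgroups and more generally for all lattices in $\mathrm{PSL}_2(\R)$. The spectrum lives on the unit ball of the stable norm and vanishes exactly on its boundary. We then find its modulus of continuity, which in positive genus is asymptotic to $\log\log(1/\eps)/\log(1/\eps)$, whatever the group. Finally, we show that the rate of decay along a radius decides whether its direction is carried by closed geodesics.
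\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a lattice in $\mathrm{PSL}_2(\R)$, acting on the upper half--plane $(\H,d)$. Cusps and elliptic elements are allowed but not required. The principal examples are the modular subgroups, that is the subgroups of finite index in $\mathrm{PSL}_2(\Z)$. Let $M_G$ be the compact surface obtained from $G\backslash\H$ by adding the cusps, let $\mathfrak g$ be its genus, and put $V:=H_1(M_G,\R)$. Integration identifies $V$ with the dual of the space $\mathcal C_2(G)$ of cusp forms of weight $2$. Two points $z,w\in\H$ therefore define a modular symbol $\{z,w\}\in V$, namely the functional $f\mapsto\int_z^w f(\zeta)\,d\zeta$. The limiting modular symbol of Manin and Marcolli \cite{MM} and its level sets are
\[
\ell_G(x):=\lim_{t\to\infty}\frac1t\{i,x+ie^{-t}\},\qquad
\F_\alpha:=\{x\in\R:\ell_G(x)\text{ exists and equals }\alpha\}.
\]
We assume throughout that $\mathfrak g\ge1$, since otherwise $V=0$.

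The first results on these sets, in \cite{MM} and \cite{Mar}, concern the vanishing of $\ell_G$ almost everywhere and its values at quadratic surds. Kesseb\"ohmer and Stratmann \cite{KS} then attached to each modular subgroup a strictly convex differentiable function $\beta_G$, and showed that $\dim_H(\F_\alpha)$ is the Legendre transform $\hb(\alpha)$ whenever $\alpha$ lies in the range of $\nabla\beta_G$. Using \cite{KU}, they also showed that the closure of this open set is the set of all values of $\ell_G$. They call this description `almost complete', as it leaves out the boundary.

Our aim is to complete the description, for every lattice, and to find out precisely how the spectrum behaves at the boundary. For $g\in G$ we put $h(g):=\{i,g(i)\}$ and $|g|:=d(i,g(i))$, and we write $\tau(g)$ for the translation length of $g$. If $g$ is hyperbolic, then $h(g)/\tau(g)$ is the value of $\ell_G$ at its attracting fixed point. The closed convex hull $\B$ of these vectors is the unit ball of a norm $\|\cdot\|$ on $V$, the \emph{stable norm}. We call a unit vector \emph{periodic} if it is a finite convex combination of vectors $h(g)/\tau(g)$. For $\xi\in V^*$ and $\alpha\in V$, let
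\[
\beta_G(\xi):=\inf\Big\{s\in\R:\sum_{g\in G}e^{\xi(h(g))-s|g|}<\infty\Big\},\qquad
\hb(\alpha):=\inf_{\xi\in V^*}\big(\beta_G(\xi)-\xi(\alpha)\big).
\]
With $\dim_P$ denoting packing dimension, our results are as follows.

\begin{mthm*}
Let $G$ be any lattice in $\mathrm{PSL}_2(\R)$ with $\mathfrak g\ge1$.
\begin{enumerate}
\item[(i)] We have $\F_\alpha\ne\emptyset$ if and only if $\|\alpha\|\le1$, and for all these $\alpha$,
\[
\dim_H(\F_\alpha)=\dim_P(\F_\alpha)=\hb(\alpha).
\]
This function is concave and continuous on $\B$, positive in the interior of $\B$, and zero on the whole boundary.
\item[(ii)] Put $\lambda:=\log(1/\eps)$. As $\eps\to0$,
\begin{equation}\label{eq:main}
\max_{\|\alpha\|=1-\eps}\dim_H(\F_\alpha)=\frac{\log\lambda-\log\log\lambda+O(1)}{\lambda},
\qquad
\min_{\|\alpha\|=1-\eps}\dim_H(\F_\alpha)\asymp\eps\lambda .
\end{equation}
The maximum is also the modulus of continuity of the spectrum, that is the largest value of $|\hb(\alpha)-\hb(\alpha')|$ for $\alpha,\alpha'\in\B$ with $\|\alpha-\alpha'\|\le\eps$.
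\item[(iii)] Let $\|\theta\|=1$. If $\theta$ is periodic, then
\[
\dim_H(\F_{(1-\eps)\theta})\asymp_\theta\eps\log(1/\eps)\quad\text{as }\eps\to0 .
\]
If $\theta$ is not periodic, then
\[
\limsup_{\eps\to0}\ \log(1/\eps)\,\dim_H(\F_{(1-\eps)\theta})>0 .
\]
Every rational direction is periodic, whereas Lebesgue--almost every direction is not.
\end{enumerate}
\end{mthm*}

In particular, the first two terms of the modulus of continuity do not depend on $G$, and in almost every direction the spectrum fails to be H\"older continuous at the boundary.

For closed surfaces, $\hb$ is the entropy function which governs the counting of closed geodesics in homology \cite{BL}. In that case it is known that the measures corresponding to boundary points live on geodesic laminations (cf.\ \cite{Mat,Mas1}) and hence have zero entropy, and the behaviour near rational directions was analysed by Anantharaman \cite{An}. For closed surfaces we therefore claim no novelty for (i) or for the periodic case of (iii). Recently, Canary and Kim \cite{CK} proved the analogous vanishing at the boundary for pairs of Fuchsian representations, and Torkaman \cite{To} bounded the entropy of a geodesic current by its self--intersection number. Related scalar spectra are studied in \cite{IJ,JT}. To our knowledge, the asymptotic formula in \eqref{eq:main} and the non--periodic case of (iii) are new for closed surfaces as well as for modular subgroups.

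We proceed as follows. Section 2 introduces the defect of a geodesic segment, which measures how far the segment is from being optimal in homology. In Section 3 we compute all dimensions by counting orbit points. Section 4 gives the upper bound in \eqref{eq:main}, by showing that rays of small defect rarely branch. In Section 5 we study shortest cycles; this settles the periodic directions and gives the matching lower bound. Section 6 treats the non--periodic directions, and in Section 7 we assemble the proof of the Main Theorem.

\begin{rem*}
1. In \cite{KS} the function $\beta_G$ is defined by a pressure equation on a countable shift. Comparing the theorem there with (i), convex duality shows that the two definitions agree for modular subgroups, and that the range of $\nabla\beta_G$ is the interior of $\B$. Our proofs do not use \cite{KS}.

2. We do not determine the bounded term in \eqref{eq:main}. Nor do we determine the exact order of decay along a fixed non--periodic radius, where (ii) and (iii) leave a factor $\log\log(1/\eps)$ in the upper order.
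\end{rem*}

\section{Preliminaries for modular symbols and the stable norm}

Unless stated otherwise, the positive constants $c,C$ and those implied by $O$, $\ll$ and $\asymp$ depend only on $G$. We write $z_x(t):=x+ie^{-t}$.

Modular symbols are additive and $G$--invariant. The map $h$ is a homomorphism from $G$ onto $H_1(M_G,\Z)$ which vanishes on all non--hyperbolic elements, and $h(g)=\{z,g(z)\}$ for every $z$. Since $\im(z)|f(z)|$ is bounded for $f\in\mathcal C_2(G)$, we have $\{z,w\}=O(d(z,w))$. It follows that $\B$ is compact. It is also symmetric and spans $V$, so it is indeed the unit ball of a norm, and
\[
\|h(g)\|\le\tau(g)\le|g|\quad\text{for all }g\in G .
\]
It also follows that $\ell_G(x)$ may be computed along any unit speed ray ending at $x$. Thus $\ell_G$ makes sense at $x=\infty$ too, and it is $G$--invariant.

Fix a $G$--invariant family of open horoballs with disjoint closures, one at each parabolic fixed point. The complement of their union lies within bounded distance of $G(i)$. Since cusp forms decay exponentially in the cusps, $\{z,w\}$ is uniformly bounded for $z,w$ in the closure of a single horoball.

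\begin{lem}\label{lem:norm}
For all $z,w\in\H$ we have $\|\{z,w\}\|\le d(z,w)+C$. In particular, $\F_\alpha=\emptyset$ for $\|\alpha\|>1$.
\end{lem}

\begin{proof}
We may assume that $[z,w]$ is not contained in a horoball. Replacing $z,w$ by the first and last points of $[z,w]$ outside the horoballs changes the symbol by $O(1)$ and does not increase the distance. These points are within bounded distance of orbit points $g(i),g'(i)$, and $\|\{g(i),g'(i)\}\|=\|h(g^{-1}g')\|\le d(g(i),g'(i))$.
\end{proof}

The next construction and the crossing estimate below are standard devices of Aubry--Mather theory (cf.\ \cite{Mat}). Let $\xi\in V^*$ be a \emph{unit functional}, that is $\max_\B\xi=1$. We say that $\xi$ \emph{supports} $\alpha$ if $\xi(\alpha)=\|\alpha\|$. Put
\[
u(z):=\inf_{w\in\H}\big(\xi(\{i,w\})+d(w,z)\big).
\]
By Lemma \ref{lem:norm} we have $u(z)=\xi(\{i,z\})+O(1)$. Moreover, $u$ is $1$--Lipschitz and $u(g(z))=u(z)+\xi(h(g))$. The \emph{defect} of the oriented segment $[z,w]$ is
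\begin{equation}\label{eq:defect}
\Delta(z,w):=d(z,w)-u(w)+u(z)=d(z,w)-\xi(\{z,w\})+O(1).
\end{equation}
It is non--negative, $G$--invariant, additive along geodesics and $2$--Lipschitz in each variable. For hyperbolic $g$, one period of the axis of $g$ has defect
\[
\Delta(g):=\tau(g)-\xi(h(g)).
\]
An oriented geodesic line is called \emph{calibrated} if all its segments have defect zero.

\begin{lem}\label{lem:defect}
There are $R\ge1$ and $c_0\in(0,1)$, independent of $\xi$, with the following properties.
\begin{enumerate}
\item[(a)] A segment of length at least $R$ and defect at most $1$ stays within distance $R$ of $G(i)$.
\item[(b)] If two oriented segments of length $2$ have the same midpoint, where their directions form the angle $\phi\in[0,\pi]$, then their defects add up to at least $c_0\phi^2$.
\item[(c)] If $g,g'$ are hyperbolic and $\Delta(g)=\Delta(g')=0$, then the intersection number $h(g)\cdot h(g')$ is zero.
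\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:defect}, a segment inside a horoball with defect at most $1$ has bounded length. This gives (a). For (b), let the segments be $[z,w]$ and $[z',w']$. As $u$ is $1$--Lipschitz,
\[
\Delta(z,w)+\Delta(z',w')\ge4-d(z,w')-d(z',w).
\]
Both distances on the right have hyperbolic cosine $\cosh2-(1-\cos\phi)\sinh^21$, and (b) follows. In particular, calibrated lines which meet coincide as oriented lines, and so they avoid the elliptic fixed points. In (c), the two axes hence project to simple closed curves in $M_G$ which are equal or disjoint.
\end{proof}

\section{Orbital growth and the complete spectrum}

In this section we adapt the tree construction of Bishop and Jones \cite{BJ} and Quint's proof of the concavity of growth indicators \cite{Qu}. Let $G_n:=\{g\in G:n\le|g|<n+1\}$, and note that $\#G_n\ll e^n$.

\begin{lem}\label{lem:glue}
There is a constant $C_1$ such that to each finite or infinite sequence $(g_k)$ in $G$ with $|g_k|\ge C_1$ one can assign elements $p_k\in G$, with $p_k$ depending only on $g_1,\dots,g_k$, so that the following hold.
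\begin{enumerate}
\item[(a)] We have $|p_k|=\sum_{j\le k}|g_j|+O(k)$ and $h(p_k)=\sum_{j\le k}h(g_j)+O(k)$. For $j\le k$, the point $p_j(i)$ is within distance $C_1$ of $[i,p_k(i)]$. For an infinite sequence, $p_k(i)$ converges to a boundary point $x$ and stays within distance $C_1$ of the ray $[i,x)$.
\item[(b)] Let $\emptyset\neq A_k\subset G_{n_k}$ with $n_k\ge C_1$. There are $A_k'\subset A_k$ with $\#A_k'\ge\#A_k/C_1$ and the following property. If two sequences in $\prod_jA_j'$ differ in one of the first $k$ places, then they have different $p_k$, and their limit points subtend at $i$ an angle of at least $\exp(-\sum_{j\le k}(n_j+C_1))$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $z_0,w_0$ in the compact space $\H\cup\partial\H$, choose $f\in G$ with $f(w_0)\ne z_0$. Then $d(i,z)+d(i,w)-d(z,f(w))$ is bounded above for $z,w\in\H$ near $z_0,w_0$. By compactness there is a finite set $F\subset G$, containing the identity, such that for all $g,g'\in G$ some $f\in F$ satisfies $|gfg'|\ge|g|+|g'|-C$. Put $p_1:=g_1$ and $p_k:=p_{k-1}fg_k$, with such a choice of $f$ for the pair $p_{k-1},g_k$. The two formulae in (a) are then clear.

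If $z,w$ have distances $a,b\ge1$ from $i$ and subtend the angle $\psi$ at $i$, then
\[
\cosh d(z,w)=\cosh(a-b)+2\sinh a\sinh b\sin^2(\psi/2).
\]
Hence $\psi\ll e^{(d(z,w)-a-b)/2}$, and the reverse estimate holds if $d(z,w)\ge|a-b|+1$. So $p_j(i)$ and $p_{j+1}(i)$ subtend an angle $O(e^{-|p_j|})$. For large $C_1$ we have $|p_{j+1}|\ge|p_j|+1$. Summing, we find that $p_j(i)$ and $p_k(i)$ subtend an angle $O(e^{-|p_j|})$ for all $k\ge j$. This proves (a).

For (b), fix a large $r$. Let $A_k'\subset A_k$ be maximal such that $d(fg(i),f'g'(i))\ge r$ for all $f,f'\in F$ and all distinct $g,g'\in A_k'$. By discreteness, $\#A'_k\gg_r\#A_k$. Suppose that two sequences first differ in place $j$, with products $p_j,p_j'$. Then $|p_j|-|p_j'|=O(1)$ and $d(p_j(i),p_j'(i))\ge r$, so these two points subtend an angle $\gg e^{r/2-|p_j|}$. All later steps change this angle by $O(e^{-|p_j|})$. If $r$ is large, it therefore remains at least $e^{-|p_j|}$. Enlarging $C_1$ finishes the proof.
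\end{proof}

For $\alpha\in V$ and $\eta>0$, let $G_n(\alpha,\eta):=\{g\in G_n:\|h(g)-n\alpha\|<\eta n\}$ and
\[
\gamma(\alpha):=\inf_{\eta>0}\ \limsup_{n\to\infty}\frac1n\log\#G_n(\alpha,\eta)\ \in\{-\infty\}\cup[0,1].
\]
This function is even, upper semi--continuous, and equal to $-\infty$ outside $\B$. The vectors $h(g)/n$ with $g\in G_n$ lie in a fixed compact set. Covering it by finitely many small balls, we obtain for every closed $Y\subset V$ and every $\xi\in V^*$ that
\begin{equation}\label{eq:ld}
\limsup_{n\to\infty}\frac1n\log\#\{g\in G_n:h(g)/n\in Y\}\le\max_Y\gamma,\qquad
\beta_G(\xi)=\max_V(\gamma+\xi).
\end{equation}

\begin{prop}\label{prop:dim}
We have $\gamma=\hb$. For each $\alpha\in\B$ the set $\F_\alpha$ is non--empty, and $\dim_H(\F_\alpha)=\dim_P(\F_\alpha)=\hb(\alpha)$. Moreover $\hb(0)=1$, and $\hb$ is non--increasing along each radius of $\B$.
\end{prop}

\begin{proof}
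We first show that $\gamma$ is concave. Let $\gamma(\alpha),\gamma(\alpha')\ge0$ and $\eta>0$. Choose $n,m\ge C_1+1/\eta$ such that $A:=G_n(\alpha,\eta)$ and $B:=G_m(\alpha',\eta)$ have at least $e^{n(\gamma(\alpha)-\eta)}$ and $e^{m(\gamma(\alpha')-\eta)}$ elements respectively. Apply Lemma \ref{lem:glue} to $km$ copies of $A$ followed by $kn$ copies of $B$. This gives at least $\exp(kmn(\gamma(\alpha)+\gamma(\alpha')-O(\eta)))$ elements $p$ with
\[
|p|=2kmn(1+O(\eta)),\qquad h(p)=kmn(\alpha+\alpha'+O(\eta)).
\]
Letting $k\to\infty$ and then $\eta\to0$ shows that $\gamma$ is midpoint concave. Being upper semi--continuous, it is concave. By \eqref{eq:ld} and convex duality, $\gamma=\hb$. The powers of a hyperbolic $g$ show that $\gamma(h(g)/\tau(g))\ge0$, so $\gamma\ge0$ on $\B$. Since $\gamma$ is even and concave, it is non--increasing along radii, and $\gamma(0)=\max\gamma=\beta_G(0)$. This is the critical exponent of the lattice $G$, which equals $1$.

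For the lower bound on the dimension, let $\alpha\in\B$. Choose $n_k\to\infty$ and $\eta_k\to0$ such that $n_k\ge C_1$, the sets $A_k:=G_{n_k}(\alpha,\eta_k)$ are non--empty, and $\log\#A_k\ge n_k(\gamma(\alpha)-o(1))$. By repeating terms we may assume that $n_{k+1}=o(n_1+\dots+n_k)$. For every sequence in $\prod A_k'$ we then have $|p_{k+1}|/|p_k|\to1$ and $h(p_k)/|p_k|\to\alpha$. By Lemma \ref{lem:glue}(a), its limit point $x$ satisfies $\ell_G(x)=\alpha$. In particular, by $G$--invariance, $\F_\alpha\neq\emptyset$. Push the uniform product measure on $\prod A_k'$ forward to $\partial\H$, and put $r_k:=\exp(-\sum_{j\le k}(n_j+C_1))$. By Lemma \ref{lem:glue}(b), an arc of angle in $[r_{k+1},r_k)$ has measure at most
\[
\prod_{j\le k}(\#A_j')^{-1}\le r_{k+1}^{\gamma(\alpha)-o(1)}.
\]
The mass distribution principle \cite{Fa} gives $\dim_H(\F_\alpha)\ge\gamma(\alpha)$.

For the upper bound we may assume $\alpha\ne0$. Let $x\in\F_\alpha$. Suppose that $z_x(t)$ lies in a horoball, and let $t'\ge0$ be minimal such that $z_x((t',t])$ lies in it. Then $\{i,z_x(t')\}=t\alpha+o(t)$, which forces $t'/t\to1$. Hence $d(z_x(t),G(i))=o(t)$. Given $\eta>0$, for all sufficiently large $n$ the point $z_x(n)$ is therefore within distance $\eta n$ of some $g(i)$ with $g\in G_m(\alpha,\eta)$ and $|m-n|\le\eta n$. For fixed $g$ and $n$, this confines $x$ to an interval of length $e^{-(1-\eta)n}$. Thus $\F_\alpha$ is a countable union of sets of upper box dimension at most
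\[
\frac{1+\eta}{1-\eta}\,\limsup_{m\to\infty}\frac1m\log\#G_m(\alpha,\eta).
\]
Letting $\eta\to0$ gives $\dim_P(\F_\alpha)\le\gamma(\alpha)$.
\end{proof}

We end this section with a lower bound valid in all directions.

\begin{prop}\label{prop:min}
If $\|\alpha\|=1-\eps$ with $0<\eps<1$, then $\hb(\alpha)\gg\eps\log(1/\eps)$.
\end{prop}

\begin{proof}
Let $\xi$ be a unit functional; no constant below depends on it. For each integer $j\ge R$ there is a hyperbolic $g$ with $\Delta(g)\le\tau(g)/j$. By averaging, its axis contains a segment of length $j$ and defect at most $1$. Lemma \ref{lem:defect}(a) then yields $g_j\in G$ with $|g_j|=j+O(1)$ and $\xi(h(g_j))=j+O(1)$.

Let $l$ be large, let $n$ be large compared with $l$, and let $n\le j,k\le2n$. Apply Lemma \ref{lem:glue}(a) to the sequence $(g_j,g_l^{-1},g_k)$ and call the last product $p_{j,k}$. Then
\[
|p_{j,k}|=j+l+k+O(1),\qquad|p_{j,k}|-\xi(h(p_{j,k}))=2l+O(1).
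\]
The defect of the initial piece of $[i,p_{j,k}(i)]$ of length $t$ is non--decreasing in $t$. By Lemma \ref{lem:glue}(a) it is at most $C_2$ for $t=j$ and at least $2l-C_2$ for $t=j+l$, where $C_2$ is independent of $l$. Fix $l>C_2$. Then $p_{j,k}$ determines $j$ up to an error less than $l$, and hence also $k$ up to a bounded error. So there are $\gg n^2$ distinct elements $p_{j,k}$, and $\gg n$ of them lie in a single $G_m$ with $n\le m<5n$.

By Lemma \ref{lem:glue}, for each $N$ there are thus at least $(cn)^N$ elements $p$ with $|p|\le6nN$ and $|p|-\xi(h(p))\le CN$. For $t\ge0$ it follows that
\[
\sum_{p\in G}e^{t\xi(h(p))-(t+1/n)|p|}\ge(cn\,e^{-Ct-6})^N\quad\text{for all }N .
\]
The series therefore diverges for some $n\ll e^{Ct}$, and so $\beta_G(t\xi)\ge t+c'e^{-Ct}$. Consequently $\hb(\alpha)\ge\inf_{t\ge0}(t\eps+c'e^{-Ct})$. The assertion follows by distinguishing whether $e^{-Ct}\le\sqrt\eps$ or not.
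\end{proof}

\section{Gaps between rays of small defect}

Birman and Series \cite{BS} showed that geodesics without crossings are sparse. We need a sharp quantitative form of this for rays which are only almost calibrated. The first lemma is a geometric counterpart of bounding the number of special factors of a language \cite{Ca}, and the second uses gap sums in the spirit of \cite{BT}.

Fix a unit functional $\xi$ and a large integer $L\ge R$. Put
\[
\delta:=c_0e^{-L}/8,\qquad\Delta_x[a,b]:=\Delta(z_x(a),z_x(b)).
\]

\begin{lem}\label{lem:gaps}
There is a constant $K\geq 1$, depending only on $G$, with the following property. Let $n\in\R$, and let $(x_j,x_j')$ be disjoint intervals with lengths in $(e^{-n-1},e^{-n}]$, whose left end points lie in one interval of length $e^{L-n}$. If $\Delta_x[n-L,n]\le\delta$ for all their end points $x$, then there are at most $K$ such intervals.
\end{lem}

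\begin{proof}
Let $P_j(z):=x_j+e^{-n}z$ and $y_j:=e^n(x_j'-x_j)\in(1/e,1]$. Let $v_y$ be the vertical segment from $y+ie^L$ to $y+i$. By hypothesis, $P_j(v_0)$ and $P_j(v_{y_j})$ have defect at most $\delta$. By Lemma \ref{lem:defect}(a), the cosets $GP_j$ lie in a fixed compact subset of $G\backslash\mathrm{PSL}_2(\R)$. After dividing the indices into boundedly many classes and keeping one class, we may hence assume that for each $j$ there is $g_j\in G$ such that
\[
Q_j:=P_1^{-1}g_jP_j=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
differs from the identity by at most $10^{-4}$ in each entry. The four segments $v_0$, $v_{y_1}$, $Q_j(v_0)$ and $Q_j(v_{y_j})$ are all mapped by $P_1$ to segments of defect at most $\delta$.

Let $p:=Q_j(\infty)=a/c$, so that $9999\le|p|\le\infty$. We claim that $|p|\ge e^L$. Suppose not. Put $(y,y'):=(0,y_j)$ if $p<0$, and $(y,y'):=(y_1,0)$ if $p>0$. In both cases $y$ lies between $p$ and $q:=Q_j(y')$, and $1/3<|q-y|<2$. The geodesic from $p$ to $q$, which contains $Q_j(v_{y'})$, thus crosses the vertical line over $y$ at a point $w$ with
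\[
\im(w)=\sqrt{|p-y|\,|q-y|}\in\big[\tfrac12\sqrt{|p|},\,2\sqrt{|p|}\big].
\]
We have $\im(Q_j^{-1}(w))=\im(w)\,|a|^{-2}|1-w/p|^{-2}$, which is within a factor $2$ of $\im(w)$. Both heights therefore lie in $[e,e^{L-1}]$. So $w$ lies on both $v_y$ and $Q_j(v_{y'})$, at distance at least $1$ from their ends. The angle $\phi$ at $w$ satisfies
\[
\phi\ge\sin\phi=\frac{2\im(w)}{|p-q|}\ge\frac1{2\sqrt{|p|}} .
\]
Lemma \ref{lem:defect}(b) now gives $2\delta\ge c_0/(4|p|)>c_0e^{-L}/4$. This contradiction proves the claim.

Hence $|c|\le2e^{-L}$. Conjugating $Q_j$ by $z\mapsto e^Lz$, we see that $Q_j$ moves $ie^L$ a bounded distance. Put $o:=P_1(ie^L)$. Since $|x_j-x_1|\le e^{L-n}$, we have $d(P_j(ie^L),o)\le1$, and it follows that $d(g_j(o),o)=O(1)$. By Lemma \ref{lem:defect}(a), $o$ is within distance $R$ of $G(i)$. So there are only boundedly many possibilities for $g_j$. Finally, $g_j$ determines the point $P_j(i)=x_j+ie^{-n}$ up to bounded distance, and the $x_j$ are $e^{-n-1}$--separated. Each $g_j$ thus occurs for boundedly many $j$.
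\end{proof}

Let $s>0$ be defined by $se^{sL}=6K$. Then
\begin{equation}\label{eq:s}
s=\frac{\log L-\log\log L+O(1)}L,
\end{equation}
and we assume that $L$ is so large that $s\le1/2$.

\begin{lem}\label{lem:cover}
Let $a\le b$ be integers and let $I$ be an interval of length $e^{-a}$. Then $\{x\in I:\Delta_x[a,b]\le\delta\}$ can be covered by at most $8e^Le^{s(b-a)}$ intervals of length $e^{-b}$.
\end{lem}

\begin{proof}
Let $E$ be a maximal subset of this set with mutual distances greater than $e^{-b}$. It suffices to show that $\#E\le4e^Le^{s(b-a)}$. Let $m_k$ be the number of gaps between consecutive points of $E$ with length in $(e^{-a-k-1},e^{-a-k}]$. Only $0\le k<b-a$ can occur. Put $S:=\sum_km_ke^{-sk}$.

For $j\ge0$, cover $E$ greedily from the left by $N_j$ closed intervals of length $r:=e^{-a-j}$. The gaps $U$ between two consecutive starting points satisfy $\sum\min(1,|U|/r)\ge1$. Therefore
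\[
N_j\le1+\sum_km_k\min(1,e^{j-k}).
\]
Since $s\le1/2$, we have $\sum_{j\ge0}e^{-sj}\min(1,e^{j-k})\le(3/s)e^{-sk}$ for all $k\ge0$. Hence $\sum_jN_je^{-sj}\le(3/s)(1+S)$.

For $k\ge L$, Lemma \ref{lem:gaps} with $n=a+k$ gives $m_k\le KN_{k-L}$. Also $\sum_{k<L}m_k\le e^L$, by comparing lengths. It follows that
\[
S\le e^L+Ke^{-sL}\,\frac3s\,(1+S)=e^L+\frac{1+S}2 .
\]
So $1+S\le4e^L$, and $\#E\le1+\sum_km_k\le(1+S)e^{s(b-a)}$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\eps$ be small and $\lambda=\log(1/\eps)$. If $1-\eps\le\|\alpha\|\le1$, then
\[
\dim_H(\F_\alpha)\le\frac{\log\lambda-\log\log\lambda+C}{\lambda}.
\]
\end{prop}

\begin{proof}
Let $\xi$ support $\alpha$, take $L:=\lfloor\lambda-3\log\lambda\rfloor$, and put $\eta:=2\eps/\delta\asymp\lambda^{-3}$. By \eqref{eq:defect}, each $x\in\F_\alpha$ satisfies $\Delta_x[0,n]\le2\eps n$ for all sufficiently large $n$. For such $x$ and $n$, define $0=a_0<\dots<a_m=n$ by letting $a_{k+1}$ be the least integer $a>a_k$ for which $\Delta_x[a_k,a]>\delta$ or $a=n$. Then $m-1\le\eta n$, and $\Delta_x[a_k,a_{k+1}-1]\le\delta$ for all $k$.

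There are at most $(e/\eta)^{\eta n}$ such sequences $(a_k)$. Fix one of them and a unit interval. We pass from scale $e^{-a_k}$ to scale $e^{-a_{k+1}}$ by applying Lemma \ref{lem:cover} to $[a_k,a_{k+1}-1]$ and then cutting each interval into three. The corresponding points $x$ are thus covered by at most $(24e^L)^me^{sn}$ intervals of length $e^{-n}$. Hence $\F_\alpha$ is a countable union of sets of upper box dimension at most
\[
s+\eta\log(24e^{L+1}/\eta)=s+O(\lambda^{-2}).
\]
The assertion now follows from \eqref{eq:s}.
\end{proof}

\section{Minimal cycles and periodic directions}

A \emph{cycle} $Z$ is a finite family of piecewise geodesic paths in $\H$, the $j$-th of which runs from a point $z_j$ to $g_j(z_j)$ for some $g_j\in G$. Its class is $\sum h(g_j)$, and its length is denoted by $|Z|$. A finite family of hyperbolic elements $g_j$ is called \emph{minimal} for $a\in H_1(M_G,\Z)$ if $\sum h(g_j)=a$ and $\sum\tau(g_j)=\|a\|$. We regard it as a cycle by taking one period of each axis.

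The following splitting principle is classical in codimension one (cf.\ \cite{Fe,Mas1}). We include the proof, since we allow cusps and torsion.

\begin{lem}\label{lem:split}
Let $a\in H_1(M_G,\Z)$ and $n\in\N$. For each cycle $Z$ of class $na$ there are cycles $Z_0,\dots,Z_{n-1}$ of class $a$ whose projections to $M_G$ together traverse each arc at most as often as the projection of $Z$. Moreover, $a$ has a minimal family.
\end{lem}

\begin{proof}
Triangulate $M_G$ so that $Z$ projects into the $1$--skeleton, and let $\bar Z$ be the resulting integral $1$--cycle. Write $\bar Z=nY+\partial\varphi$, with $Y$ an integral $1$--cycle of class $a$ and $\varphi$ an integer valued function on the positively oriented faces. Put
\[
\bar Z_k:=Y+\partial\lfloor(\varphi+k)/n\rfloor\quad\text{for }0\le k<n .
\]
Since $\sum_k\lfloor(\varphi+k)/n\rfloor=\varphi$, we have $\sum_k\bar Z_k=\bar Z$. Consider an edge on which $\bar Z$ has coefficient $m$, and let $\varphi_-$ be the value of $\varphi$ on its right. There $\bar Z_k$ has coefficient $\lfloor(m+\varphi_-+k)/n\rfloor-\lfloor(\varphi_-+k)/n\rfloor$, which is zero or has the sign of $m$. So no cancellation occurs in the sum. Decomposing $\bar Z_k$ into closed edge paths and lifting these to $\H$ gives $Z_k$.

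Let $\|a\|_\Z$ be the least value of $\sum\tau(g_j)$ over families of hyperbolic elements of class $a$. It is attained, because only finitely many hyperbolic conjugacy classes have $\tau$ below a given bound. Every cycle of class $a$ has length at least $\|a\|_\Z$, so the first part gives $\|na\|_\Z=n\|a\|_\Z$. Also, $\|\cdot\|_\Z$ is even, subadditive and at least $\|\cdot\|$. It therefore extends to a norm on $V$. Its unit ball contains all $h(g)/\tau(g)$, and hence $\B$. Thus $\|\cdot\|_\Z=\|\cdot\|$.
\end{proof}

Fix $a\in H_1(M_G,\Z)\setminus\{0\}$. In the rest of this section, constants may depend on $a$. Let $\mathcal M$ be a finite set of primitive hyperbolic elements which represents, up to conjugacy, the primitive roots of all members of minimal families for $a$. If $\xi$ supports $a$, then $\Delta(c)=0$ for all $c\in\mathcal M$, since the defects in a minimal family add up to $\|a\|-\xi(a)$.

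\begin{lem}\label{lem:normal}
Let $g\in G$ and $n\in\N$, and put $E:=1+|g|+\|na-h(g)\|-n\|a\|\ge1$. Then
\[
g=w_0c_1^{k_1}w_1\cdots c_m^{k_m}w_m
\]
with $c_j\in\mathcal M$, $k_j\in\Z$ and $w_j\in G$, where $m+\sum|w_j|\ll E$ and $\sum|k_j|\ll|g|+E$.
\end{lem}

\begin{proof}
The axes of the conjugates of the elements of $\mathcal M$ are calibrated for any $\xi$ supporting $a$, and hence pairwise disjoint. They cover finitely many closed geodesics, so they are at least $3\rho$ apart for some $\rho>0$. Let $\mathcal N$ be the union of their closed $\rho$--neighbourhoods. We claim that every cycle $Z$ of class $na$ satisfies
\begin{equation}\label{eq:outside}
|Z\setminus\mathcal N|\le C(|Z|-n\|a\|),
\end{equation}
with $C\ge1$ independent of $n$.

First let $n=1$. There is $\eta>0$ such that each family of hyperbolic elements of class $a$ with $\sum\tau(g_j)<\|a\|+\eta$ is minimal. If $|Z|\ge\|a\|+\eta$, then $|Z|\ll|Z|-\|a\|$ and we are done. Otherwise the hyperbolic elements among the $g_j$ of $Z$ form a minimal family. Orthogonal projection to an axis contracts lengths, and it does so at least by the factor $1/\cosh\rho$ outside $\mathcal N$. The $j$-th path $\omega_j$ of $Z$ therefore satisfies
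\[
\tau(g_j)\le|\omega_j|-(1-1/\cosh\rho)\,|\omega_j\setminus\mathcal N| .
\]
This is trivially true for non--hyperbolic $g_j$ as well, and summing over $j$ gives \eqref{eq:outside}. For general $n$, Lemma \ref{lem:split} gives
\[
|Z\setminus\mathcal N|\le|Z|-\sum_k|Z_k|+\sum_k|Z_k\setminus\mathcal N|\le C(|Z|-n\|a\|).
\]

Now apply \eqref{eq:outside} to the cycle formed by $\omega:=[i,g(i)]$ and a minimal family for $na-h(g)$. This gives $|\omega\setminus\mathcal N|\ll E$. By convexity, $\omega\cap\mathcal N$ consists of $m$ segments near distinct axes, at least $\rho$ apart. Hence $m\ll E$. The $j$-th segment starts and ends within bounded distance of $b_j(i)$ and $b_jc_j^{k_j}(i)$ respectively, for suitable $b_j\in G$, $c_j\in\mathcal M$ and $k_j\in\Z$. Put $b_{m+1}:=g$, $w_0:=b_1$ and $w_j:=c_j^{-k_j}b_j^{-1}b_{j+1}$. Then $\sum|w_j|\le|\omega\setminus\mathcal N|+O(m)$ and $\sum|k_j|\ll|g|+m$.
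\end{proof}

\begin{prop}\label{prop:periodic}
If $\theta$ is periodic, then $\hb((1-\eps)\theta)\ll_\theta\eps\log(1/\eps)$ for $0<\eps\le1/2$.
\end{prop}

\begin{proof}
First let $\theta=a/\|a\|$. Let $N$ be large and $g\in G_N((1-\eps)\theta,\eps)$. For $n:=\lfloor(1-\eps)N/\|a\|\rfloor$ we have $E\le3\eps N$ in Lemma \ref{lem:normal}. So $m\le C\eps N$ and $2\sum|w_j|+\eps\sum|k_j|\le C\eps N$. The number of such $g$ is therefore at most
\[
e^{C\eps N}\sum_{m\le C\eps N}\Big(\sum_{w\in G}e^{-2|w|}\Big)^{m+1}\Big(\#\mathcal M\sum_{k\in\Z}e^{-\eps|k|}\Big)^m\le\exp\big(C'N\eps\log(1/\eps)\big).
\]
Since $\hb=\gamma$, this proves the assertion for rational directions.

In general, $\theta$ is a convex combination with positive weights of vectors $\theta_j=h(g_j)/\tau(g_j)$. A functional supporting $\theta$ takes the value $1$ on each $\theta_j$. So $a:=\sum h(g_j)$ has norm $\sum\tau(g_j)$, and $a/\|a\|$ is also a convex combination of the $\theta_j$ with positive weights. Hence $a/\|a\|=\kappa\theta+(1-\kappa)\theta'$ for some $\kappa\in(0,1)$ and $\theta'\in\B$. By concavity, $\kappa\,\hb((1-\eps)\theta)\le\hb((1-\eps)a/\|a\|)$.
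\end{proof}

Next we show that Proposition \ref{prop:upper} is sharp for every $G$. Geometrically, we find a closed chain of calibrated heteroclinic geodesics, and then vary the time spent near each closed geodesic of the chain. The idea of obtaining heteroclinic orbits from minimizers of the classes $na+b$ is familiar from Aubry--Mather theory (see for instance \cite{Mas2}).

\begin{prop}\label{prop:lower}
For every sufficiently large real $L$ there is $\alpha\in\B$ such that
\[
\|\alpha\|\ge1-e^{-L}\quad\text{and}\quad\hb(\alpha)\ge\frac{\log L-\log\log L-C}{L}.
\]
\end{prop}

\begin{proof}
All choices in Steps 1 and 2 are made once and for all, and constants may depend on them.

\emph{Step 1: closed geodesics of small positive defect.} As $\mathfrak g\ge1$, there are $a,b\in H_1(M_G,\Z)$ with $a\cdot b\ne0$. Let $\xi_n$ support $na+b$, and pass to a subsequence with $\xi_n\to\xi$. Then $\xi$ supports $a$, and
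\[
0\le\|na+b\|-\xi(na+b)=n(\xi_n(a)-\|a\|)+\xi_n(b)-\xi(b)\le\xi_n(b)-\xi(b)\to0 .
\]
Defects will refer to $\xi$. The defects in a minimal family for $na+b$ thus have sum tending to zero. They are not all zero, since otherwise Lemma \ref{lem:defect}(c) would give $a\cdot(na+b)=0$. So this family has a member $g_n$ with
\begin{equation}\label{eq:small}
0<\Delta(g_n)\to0 .
\end{equation}
The remaining members show that
\[
\|na-h(g_n)\|\le\|b\|+\|na+b\|-\tau(g_n)\le n\|a\|+2\|b\|-\tau(g_n).
\]
No axis lies inside a horoball, so after conjugation we have $|g_n|=\tau(g_n)+O(1)$. Then $E$ is bounded in Lemma \ref{lem:normal}. Passing to a subsequence and conjugating again, we obtain
\begin{equation}\label{eq:word}
g_n=c_1^{k_1(n)}w_1\cdots c_m^{k_m(n)}w_m,
\end{equation}
where $m$, $c_j\in\mathcal M$ and $w_j\in G$ do not depend on $n$. By \eqref{eq:small}, no subsequence stays in one conjugacy class, so $m\ge1$.

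\emph{Step 2: the chain.} Choose \eqref{eq:word} with $m$ minimal among all subsequences and conjugates, and read indices modulo $m$. Then $|k_j(n)|\to\infty$ for each $j$, because a constant power could be absorbed into $w_{j-1}$.

Moreover, $w_j$ maps no fixed point of $c_{j+1}$ to a fixed point of $c_j$. Indeed, otherwise discreteness and primitivity give $w_jc_{j+1}w_j^{-1}=c_j^{\pm1}$. For $m\ge2$ we could then merge two powers, contrary to minimality. For $m=1$ the hyperbolic element $g_n$ would preserve the axis of $c_1$, and so be a power of $c_1$. Its defect would be $0$ or at least $2\tau(c_1)$, contrary to \eqref{eq:small}.

Put $\tau_j:=\tau(c_j)=\xi(h(c_j))$ and $D(t):=\mathrm{diag}(e^{t/2},e^{-t/2})$. Choose matrices of determinant one such that
\[
c_j=P_jD(\tau_j)P_j^{-1},\qquad W_j:=P_j^{-1}w_jP_{j+1}=\begin{pmatrix}p_j&q_j\\r_j&s_j\end{pmatrix}.
\]
By the previous paragraph, all entries of $W_j$ are non--zero. The element $g_n$ is conjugate to $\prod_jD(k_j(n)\tau_j)W_j$. Its trace is a sum of $2^m$ terms, of which one dominates, and this gives $\tau(g_n)=\sum|k_j(n)|\tau_j+O(1)$. On the other hand, $\xi(h(g_n))=\sum k_j(n)\tau_j+O(1)$. By \eqref{eq:small} it follows that $k_j(n)\to+\infty$ for every $j$.

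\emph{Step 3: long products.} Let $L$ be large and $N\in\N$. Consider
\[
g=\prod_{j=1}^{mN}c_j^{k_j}w_j,\qquad T:=\sum_{j=1}^{mN}\big(k_j\tau_j+2\log|p_j|\big),
\]
where $k_1,\dots,k_{mN}$ are arbitrary integers with $k_j\tau_j\ge L$. Let $Y:=[-C_3e^{-L},C_3e^{-L}]$, with $C_3:=2\max|r_j/p_j|$. For $y\in Y$ we have
\[
D(k\tau_j)W_j\binom1y=e^{k\tau_j/2}(p_j+q_jy)\binom1{\psi_{j,k}(y)},\qquad
\psi_{j,k}(y)=e^{-k\tau_j}\frac{r_j}{p_j}\big(1+O(e^{-L})\big).
\]
For fixed $j$, the M\"obius maps $\psi_{j,k}$ with $k\tau_j\ge L$ thus send $Y$ into itself, with pairwise disjoint images. Hence distinct tuples $(k_j)$ give distinct $g$. Furthermore, $P_1^{-1}gP_1$ maps each $\binom1y$ with $y\in Y$ to a vector of the same form, multiplied by a factor of modulus $\exp(T/2+O(Ne^{-L}))$. We apply this first to a fixed point in $Y$ of the composed map, and then to the two end points of $Y$, which bounds the norm of the matrix. This gives
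\[
\tau(g)=T+O(Ne^{-L}),\qquad|g|\le T+O(Ne^{-L}+L).
\]
Now $T-\xi(h(g))=N\kappa$, where $\kappa:=\sum_{j=1}^m(2\log|p_j|-\xi(h(w_j)))$. Taking $N=1$ and $g=g_n$, and letting $n$ and $L$ tend to infinity, we conclude from \eqref{eq:small} that $\kappa=0$. Therefore $\xi(h(g))=T\gg NL$, and
\[
\frac{\xi(h(g))}{|g|}\ge1-O\Big(\frac{e^{-L}}L+\frac1N\Big)\ge1-e^{-L}
\]
for all $N$ which are sufficiently large in terms of $L$.

Finally, restrict to $L\le k_j\tau_j\le L+L/\log L$. This leaves at least $(cL/\log L)^{mN}$ elements $g$, all with $|g|\le mN(L+L/\log L+C)+O(L)$. Let $N\to\infty$ and apply \eqref{eq:ld} to the half--space $\{\xi\ge1-e^{-L}\}$. We find a point $\alpha$ in it with
\[
\hb(\alpha)\ge\frac{\log(cL/\log L)}{L+L/\log L+C}=\frac{\log L-\log\log L+O(1)}L .\qedhere
\]
\end{proof}

\section{Non--periodic directions}

Let $X:=G\backslash T^1\H$. For a unit tangent vector $v$ with geodesic $t\mapsto v(t)$, put $J(v):=\frac d{dt}\big|_{t=0}\{v(0),v(t)\}$. This defines a bounded Lipschitz map $J:X\to V$. We use two known facts about the geodesic flow on $X$.

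\begin{itemize}
\item The pressure of a H\"older potential equals the critical exponent of its Poincar\'e series \cite[Theorem 6.1]{PPS}. For the potential $\xi\circ J$ this exponent is $\beta_G(\xi)$. Hence the entropy of every compactly supported invariant probability measure $\mu$ satisfies
\begin{equation}\label{eq:var}
\ent(\mu)\le\hb\Big(\int J\,d\mu\Big).
\end{equation}
\item Every compact invariant subset of $X$ lies in the image of a suspension flow, over a two--sided subshift of finite type $(\Sigma,\sigma)$ and with H\"older roof function $r>0$, under a finite--to--one H\"older map $\pi$ which intertwines the flows. Here one may pass to a torsion--free subgroup of finite index. In the cocompact case this is Bowen's theorem \cite{Bo}. Otherwise one uses the cutting sequences of an ideal fundamental polygon \cite{Se}, and takes for $\Sigma$ the reduced words in which the number of consecutive turns around a vertex is at most a suitable constant.
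\end{itemize}

We also need to know for how long geodesics can follow each other. Let $\xi$ be a unit functional.

\begin{lem}\label{lem:follow}
There is $C$ such that the following hold for $q\ge1$, for $T\ge Cq$, and for each hyperbolic $g\in G$ with axis $A$ and $\tau(g)\le q$.
\begin{enumerate}
\item[(a)] If $g'\in G$ is hyperbolic with $\tau(g')\le q$, and its axis stays within distance $2$ of $A$ for time $T$, then the two axes coincide.
\item[(b)] Suppose that a calibrated line $l$ runs within distance $1$ of $A$, in the same direction, for a total time of exactly $T<\infty$. Then $\Delta(g)>0$ and $\log(1/\Delta(g))\asymp T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Within distance $q$ of the middle of the common stretch, $A$ has a point outside the horoballs. After conjugation this point is at bounded distance from $i$. There the two axes are $O(e^{q-T/2})$--close in position and slope. The matrices $g,g'$ have norm $O(e^{q/2})$, so their commutator differs from the identity by $O(e^{3q-T/2})$. By discreteness they commute if $C$ is large.

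(b) Choose coordinates in which $A$ is the imaginary axis. The end points $y,y'$ of $l$ satisfy $\big|\log|y'/y|\big|=T+O(1)>\tau(g)$. If $yy'>0$, then $l$ would cross the calibrated line $g(l)$, which is impossible. So $l$ crosses $A$, at an angle $\asymp e^{-T/2}$. Lemma \ref{lem:defect}(b) gives $\Delta(g)\gg e^{-T}$. Conversely, the period of $A$ centred at the crossing stays within $O(e^{(q-T)/2})$ of $l$. Hence $\Delta(g)\ll e^{(q-T)/2}$.
\end{proof}

\begin{prop}\label{prop:aperiodic}
If the unit vector $\theta$ is not periodic, then $\limsup_{\eps\to0}\log(1/\eps)\,\hb((1-\eps)\theta)>0$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\theta$.

\emph{Step 1: a calibrated measure.} Choose integral classes $a_n$ with $a_n/\|a_n\|\to\theta$, and a minimal family for each of them. By Lemma \ref{lem:defect}(a), the corresponding closed orbits lie in one compact subset of $X$. A weak limit $\mu$ of their normalized length measures is invariant, has compact support and satisfies $\int J\,d\mu=\theta$. Let $\xi$ support $\theta$. By \eqref{eq:defect} and invariance,
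\[
\int\Delta(v(0),v(1))\,d\mu(v)=1-\xi(\theta)=0 .
\]
So $\mu$--almost every geodesic is calibrated. In finite dimensions, a countable convex combination of points lies in their convex hull. Since $\theta$ is not periodic, $\mu$ is therefore not concentrated on closed orbits.

Code the support of $\mu$ as above, and lift $\mu$ to an invariant measure on the suspension. Let $\nu$ be the associated shift invariant probability measure on $\Sigma$. For $\omega\in\Sigma$, let $l_\omega:\R\to\H$ be a lift of the geodesic of $\pi(\omega,0)$. Let $\Omega$ be the set of $\omega$ for which $l_\omega$ is calibrated and has no hyperbolic fixed point as an end point. By Poincar\'e recurrence, $\nu(\Omega)>0$.

\emph{Step 2: block entropies.} Let $H_n$ be the Shannon entropy of $\nu$ on words of length $n$. We claim that
\begin{equation}\label{eq:block}
\limsup_{n\to\infty}H_n/\log n>0 .
\end{equation}
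Call $\omega$ \emph{$n$--repetitive} if the word $\omega_{-n}\dots\omega_n$ has a period at most $\sqrt n$. If it is not, then the shifts of the cylinder of this word by $0,\dots,\lfloor\sqrt n\rfloor$ are disjoint, so the cylinder has measure at most $n^{-1/2}$. For \eqref{eq:block} it thus suffices to find arbitrarily large $n$ for which the sequences that are not $n$--repetitive have measure $\gg1$.

Let $n$ be large. We may assume that the $n$--repetitive elements of $\Omega$ have measure at least $\nu(\Omega)/2$. Each such $\omega$ agrees on $[-n,n]$ with a sequence of period at most $\sqrt n$. So there is a primitive hyperbolic $g_\omega$ with $\tau(g_\omega)\ll\sqrt n$ such that $l_\omega$ runs within distance $1$ of the axis of $g_\omega$, in the same direction, during $[-c_1n,c_1n]$. Here $c_1>0$ depends only on the coding. Let $I_\omega$ be the maximal time interval with this property, which is bounded since $\omega\in\Omega$. By Lemma \ref{lem:follow}(b),
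\[
\log(1/\Delta(g_\omega))\asymp|I_\omega|\gg n .
\]
If two $G$--translates of axes of such elements meet, then by Lemma \ref{lem:defect}(b) they do so at an angle $O(e^{-cn})$, and by Lemma \ref{lem:follow}(a) they coincide. These axes hence project to disjoint simple closed geodesics which avoid the cone points. Their number is bounded in terms of the signature of $G$.

Consequently, $g_\omega$ is conjugate to one fixed $g$ for all $\omega$ in a set $\Omega'$ with $\nu(\Omega')\gg1$. Put $T:=\log(1/\Delta(g))\gg n$. Choose an integer $m\asymp T$ such that $I_\omega\subset(-c_1m,c_1m)$ for all $\omega\in\Omega'$. Suppose that some $\omega\in\Omega'$ is $m$--repetitive. Then during $[-c_1m,c_1m]$ the line $l_\omega$ runs within distance $1$ of the axis of an element of translation length $O(\sqrt T)$. By Lemma \ref{lem:follow}(a) this is the axis of $g_\omega$, which contradicts the maximality of $I_\omega$. So no element of $\Omega'$ is $m$--repetitive, and \eqref{eq:block} follows.

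\emph{Step 3: Markov approximation.} For large $n$, let $\nu_n$ be the stationary Markov measure of order $n$ on $\Sigma$ which agrees with $\nu$ on words of length $n+1$. Its entropy is $H_{n+1}-H_n$. Suspend $\nu_n$ and project it to a probability measure $\mu_n$ on $X$. Finite--to--one factors preserve entropy, so Abramov's formula gives $\ent(\mu_n)\ge(H_{n+1}-H_n)/\max r$.

Put $\widetilde J(\omega):=\int_0^{r(\omega)}J(\pi(\omega,t))\,dt$. Then
\[
\alpha_n:=\int J\,d\mu_n=\frac{\int\widetilde J\,d\nu_n}{\int r\,d\nu_n},\qquad\theta=\frac{\int\widetilde J\,d\nu}{\int r\,d\nu}.
\]
Since $\widetilde J$ and $r$ are H\"older continuous, $\|\alpha_n-\theta\|\le\eps_n:=Ce^{-cn}$. The point $(1-\eps_n)\theta$ is the midpoint of $\alpha_n$ and $(1-2\eps_n)\theta+(\theta-\alpha_n)$, and the latter lies in $\B$. By concavity and \eqref{eq:var},
\[
\hb((1-\eps_n)\theta)\ge\tfrac12\hb(\alpha_n)\gg H_{n+1}-H_n .
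\]
By \eqref{eq:block} we have $\limsup n(H_{n+1}-H_n)>0$. As $\log(1/\eps_n)\asymp n$, the proposition follows.
\end{proof}

\section{Proof of Main Theorem}

Lemma \ref{lem:norm} and Proposition \ref{prop:dim} show that $\F_\alpha\ne\emptyset$ precisely for $\alpha\in\B$, and that both dimensions are then equal to the concave function $\hb$. This function is positive in the interior of $\B$, by Proposition \ref{prop:min} and since $\hb(0)=1$. If $\|\alpha\|=1$, then Proposition \ref{prop:upper} applies for every small $\eps$, and so $\hb(\alpha)=0$.

For $0<\eps<1$, let $W(\eps)$ be the maximum of the upper semi--continuous function $\hb$ on $\{\|\alpha\|=1-\eps\}$. As $\hb$ is non--increasing along radii, $W(\eps)$ is also its maximum on $\{1-\eps\le\|\alpha\|\le1\}$. The first formula in \eqref{eq:main} now follows from Proposition \ref{prop:upper} and from Proposition \ref{prop:lower} with $L=\lambda$. The second follows from Propositions \ref{prop:min} and \ref{prop:periodic}.

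Next, let $\alpha,\alpha'\in\B$ with $0<\|\alpha-\alpha'\|\le\eps$. Let $\theta$ be the last point of $\B$ on the ray from $\alpha$ through $\alpha'$. By concavity along this ray,
\[
\hb(\alpha)-\hb(\alpha')\le\hb(\theta+\alpha-\alpha')-\hb(\theta)\le W(\eps).
\]
Equality holds if $\alpha$ has norm $1-\eps$ and realizes $W(\eps)$, and $\alpha'=\alpha/\|\alpha\|$. So $W$ is the modulus of continuity of $\hb$. Since $W(\eps)\to0$, the spectrum is continuous on $\B$. This completes the proof of (i) and (ii).

The two estimates in (iii) are given by Propositions \ref{prop:min}, \ref{prop:periodic} and \ref{prop:aperiodic}. Rational directions are periodic by Lemma \ref{lem:split}. Finally, let the unit vector $\theta$ be a convex combination of vectors $h(g_j)/\tau(g_j)$ with positive weights. Then all $g_j$ have defect zero for a functional supporting $\theta$. By Lemma \ref{lem:defect}(c), the classes $h(g_j)$ span a rational subspace which is isotropic for the intersection form. The periodic directions therefore lie in countably many subspaces of dimension at most $\mathfrak g<\dim V$, and hence form a null set. \qed

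\end{document}
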